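\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,booktabs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{\Alph{assu}}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}{3D setting}
\renewcommand{\theex}{\Roman{ex}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ext}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Ho}{\mathring{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dif}{\mathrm{d}}
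\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Div}{div}

\title{Traces for Hilbert Complexes as Functions on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the trace spaces of Hilbert complexes of homogeneous constant coefficient operators with explicit function spaces on the boundary. A trace is a polynomial-valued function of finitely many boundary points with finite energy of Gagliardo type, taken modulo null functions. Every such function is a trace, and an explicit operator extends it. For fields on $\R^n$ this holds for every operator of constant rank and every compact Ahlfors regular set whose codimension is not an even integer. For fields on a bounded Lipschitz domain it holds for every operator of constant rank over $\mathbb{C}$. This gives trace theorems for the elasticity, Hessian, $\Div\Div$ and conformal complexes on Lipschitz domains, and determines the traces of $H(\curl,\R^3)$ on fractals. The surface operators become the Alexander--Spanier coboundary. In particular, the de Rham trace complex of a set is a bi-Lipschitz invariant of that set. Three-dimensional examples accompany the general theory.
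\end{abstract}

\maketitle

\section{Introduction}

\subsection{Starting point: Gagliardo's theorem}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and surface measure $\mu$. By \cite{Ga}, $f\in L^2(\Gamma)$ is the trace of a function in $H^1(\Omega)$ if and only if
\begin{equation}\label{gag}
\iint_{\Gamma^2}\frac{|f(y)-f(x)|^2}{|x-y|^3}\,\dif\mu^2<\infty .
\end{equation}
This criterion involves no chart, normal vector or dual space. Jonsson and Wallin \cite{JW} extended it to $H^m$ and to fractal sets, replacing $f$ by a field of Taylor polynomials in the manner of Whitney \cite{Wh}.

\subsection{Hilbert complexes and trace operators}
The space $H^1$ is only the first member of a complex. On Lipschitz boundaries, the trace spaces of the other de Rham spaces were determined in \cite{BCS,We,MMS} as spaces of tangential distributions. Hiptmair, Pauly and Schulz \cite{HPS} constructed trace spaces and surface operators for arbitrary Hilbert complexes as quotient spaces and annihilators. They name the elasticity complex and the other Bernstein--Gelfand--Gelfand (BGG) complexes \cite{AH,CH} as intended applications. Their description is in terms of spaces on $\Omega$. It leaves open which objects on $\Gamma$ are traces.

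For $H(\inc)$ and $H(\Div\Div)$, boundary operators are known on smooth or polyhedral boundaries \cite{AV,ChH}, and trace spaces have been defined by duality \cite{FHN}. We know of no intrinsic description on a general Lipschitz boundary. There are two obstacles: the classical boundary operators differentiate the normal vector, and BGG complexes are not invariant under Lipschitz charts. On fractal boundaries even $H(\curl)$ has been treated only by duality; see the recent paper \cite{CCRT}, which lists the surjectivity of the tangential trace as open.

\subsection{Goals, outline, and main results}
We answer the following question.
\begin{quote}
\emph{What takes the place of \eqref{gag} for the other spaces of a Hilbert complex?}
\end{quote}

\begin{ex}[Two instances of the answer]\label{ex1}
Assign to a smooth vector field $u$ its integrals over chords, $\omega(x,y)=\int_{[x,y]}u$, $x,y\in\Gamma$. Write $\rho$ for the diameter of a tuple of points, and
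\[
\delta\omega(x,y,z)=\omega(y,z)-\omega(x,z)+\omega(x,y).
\]
We prove that $u\mapsto\omega$ extends to an isomorphism from $H(\curl,\Omega)/\Ho(\curl,\Omega)$ onto the space of \emph{all} functions on $\Gamma^2$ with
\begin{equation}\label{curl}
\iint_{\Gamma^2}\frac{|\omega|^2}{\rho^3}\,\dif\mu^2+\iiint_{\Gamma^3}\frac{|\delta\omega|^2}{\rho^7}\,\dif\mu^3<\infty ,
\end{equation}
modulo the closure of those that vanish near the diagonal.

For $H(\inc,\Omega)$, the value $\omega(x,y)$ is a rigid motion $z\mapsto\mathbf t+\mathbf w\times(z-x)$, namely the Ces\`aro--Volterra integral of the strain along the chord. Let $\mathbf t',\mathbf w'$ be the corresponding coefficients of $\delta\omega$, which are the Burgers and Frank vectors of a triangle. The condition becomes
\begin{equation}\label{inc}
\iint_{\Gamma^2}\Big(\frac{|\mathbf t|^2}{\rho^3}+\frac{|\mathbf w|^2}{\rho}\Big)\dif\mu^2+\iiint_{\Gamma^3}\Big(\frac{|\mathbf t'|^2}{\rho^9}+\frac{|\mathbf w'|^2}{\rho^7}\Big)\dif\mu^3<\infty .
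\end{equation}
\end{ex}

Sections \ref{s2} and \ref{s3} introduce the complexes and the boundary spaces. Section \ref{s4} constructs the extension operator. The main result is Theorem \ref{main} in Section \ref{s5}. It characterizes the traces of the graph space of any constant rank operator on an Ahlfors regular set. Its central step is Proposition \ref{dense}, which shows that jets of smooth fields are dense in the boundary space. Theorem \ref{lip} gives the one-sided version on Lipschitz domains. Section \ref{s7} identifies the surface operators and draws two metric consequences.

Several ideas come from earlier work. The extension operator combines Whitney's construction with the \v Cech--de Rham collating formula \cite[\S9]{BT}. Square integrable Alexander--Spanier cochains were studied in \cite{BSSS,HK}. Integrals over simplices characterize Sobolev forms on open sets in \cite{Ka} and define H\"older forms in \cite{CS}. Regular decompositions of BGG complexes are due to \cite{AH,CH}. The two substantial analytic results that we quote are the restriction inequality of \cite{JW} and the de Rham regularity theorem of \cite{CM}.

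\begin{center}
\textbf{List of symbols}\par\smallskip
\begin{tabular}{lll}
$\cT(\A^k,F)$, $\cT(\A^k,\Omega)$ & quotient trace spaces & \eqref{quot}\\
$|p|_{x,r}$, $\J^s$ & scaled norm, Taylor polynomial & Section \ref{s22}\\
$\delta$, $\D$, $\m_r$, $\bB_s$ & coboundaries, mean squares, energy spaces & Section \ref{s31}\\
$\bZ^k$, $\bN^k$, $\cC^k(F;V)$ & cochain trace space & Definition \ref{defC}\\
$\cE$, $\Ext$, $\tau$ & collation, extension, trace & Sections \ref{s4}, \ref{s5}
\end{tabular}
\end{center}

\section{Graded Complexes}\label{s2}

\subsection{Definition}
Let $n\ge2$. Let $E^0,\dots,E^\ell$ be Euclidean spaces with orthogonal gradings $E^i=\bigoplus_{e\ge0}E^i_e$, and put $E^i=0$ for all other $i$. We call $e$ the \emph{degree}. A \emph{graded complex} consists of constant coefficient differential operators $\A^i$ from $E^i$-valued to $E^{i+1}$-valued fields on $\R^n$, with $\A^{i+1}\A^i=0$. The block of $\A^i$ from $E^i_e$ to $E^{i+1}_{e'}$ is required to be homogeneous of order $e'-e$, and zero if $e'<e$. We often omit the index $i$. The symbol $\A^i(\xi)$ is obtained by replacing $\partial$ with $\xi$.

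The complex is of \emph{finite type} if its symbol sequence is exact at every $\xi\in\mathbb C^n\setminus\{0\}$. It is a \emph{resolution} of $V$ if, on polynomial fields, $V=\mathcal N(\A^0)$ is finite dimensional and the complex is exact in all positions $i>0$.

Resolutions are of finite type. Indeed, the polynomial complex is the graded dual of the complex of free $\R[\xi]$-modules with the transposed symbols. The latter therefore has finite dimensional homology, and becomes split exact when localized at any $\xi\ne0$.

\begin{ex}[Resolutions]\label{ex2}
The following complexes are resolutions. This follows by Taylor expansion from their exactness on a ball \cite{AH}.
\begin{center}
\begin{tabular}{llll}
complex & operators & degrees & $V$\\\midrule
de Rham & $\operatorname{grad},\ \curl,\ \Div$ & $0,1,2,3$ & constants\\
elasticity & $\operatorname{sym}\operatorname{grad},\ \inc,\ \Div$ & $0,1,3,4$ & rigid motions\\
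Hessian & $\operatorname{hess},\ \curl,\ \Div$ & $0,2,3,4$ & affine functions\\
$\Div\Div$ & $\operatorname{dev}\operatorname{grad},\ \operatorname{sym}\curl,\ \Div\Div$ & $0,1,2,4$ & $x\mapsto c+\lambda x$\\
conformal & $\operatorname{dev}\operatorname{sym}\operatorname{grad},\ \operatorname{cott},\ \Div$ & $0,1,4,5$ & conformal Killing fields
\end{tabular}
\end{center}
\end{ex}

\subsection{Polynomials}\label{s22}
The term $(\cdot-x)^\alpha v$ with $v\in E^i_e$ has \emph{weight} $e+|\alpha|$ at $x$. The operators $\A^i$ preserve weights. Let $P^i_{<N}$ consist of the $E^i$-valued polynomials whose terms have weight $<N$; this does not depend on $x$. For a smooth field $f$, let $\J^s_xf$ be the sum of its Taylor terms at $x$ of weight $<s$. Then $\A\J^s_x=\J^s_x\A$. Put
\[
|p|_{x,r}^2=\sum_{e,\alpha}r^{2(e+|\alpha|)}|\partial^\alpha p_e(x)|^2 .
\]
By scaling, for $p\in P^i_{<N}$,
\begin{equation}\label{poly}
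|\A p|_{x,r}\lesssim|p|_{x,r},\qquad |p|_{y,r}\lesssim|p|_{x,r}\quad\text{if }|x-y|\lesssim r .
\end{equation}
Implicit constants never depend on fields, cochains, points or scales.

\subsection{Basic setting}
\begin{assu}\label{A}
The index $k$ is fixed. We have $E^k=E^k_a$ and $E^{k+1}=E^{k+1}_b$ with $m:=b-a\ge1$, and $\mathcal N(\A^k(\xi))=\mathcal R(\A^{k-1}(\xi))$ for all $\xi\in\R^n\setminus\{0\}$.
\end{assu}

Every homogeneous operator of order $m\ge1$ whose symbol has constant rank on $\R^n\setminus\{0\}$ occurs as such an $\A^k$. This is because it has a homogeneous potential operator $\A^{k-1}$ that is exact on the level of symbols \cite{Ra}.

If the rank is constant on $\mathbb C^n\setminus\{0\}$, the complex can be chosen of finite type (cf.~\cite{HNR}). To see this, splice a finite graded free resolution of the kernel of $\A^k(\xi)$ over $\R[\xi]$ with the transpose of one for $\A^k(\xi)^\top$. Off the origin the cokernels of both maps are locally free, so evaluation preserves exactness.

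\begin{assu}\label{B}
The compact set $F\subset\R^n$ is the support of a measure $\mu$ with $\mu(B(x,r))\approx r^d$ for $x\in F$ and $0<r\le1$. Here $0<d<n$, and $n-d$ is not an even integer. After a dilation, $\diam F\le1/2$.
\end{assu}

Examples are Lipschitz boundaries, Lipschitz screens and their finite unions, and self-similar fractals of such dimension that satisfy the open set condition. The set $F$ has Lebesgue measure zero.

For open $U$, let $H(\A^k,U)=\{u\in L^2(U;E^k):\A^ku\in L^2\}$ with the graph norm. Let $\Ho(\A^k,U)$ be the closure of $C_c^\infty(U;E^k)$. The quotients
\begin{equation}\label{quot}
\cT(\A^k,F)=H(\A^k,\R^n)/\Ho(\A^k,\R^n\setminus F),\qquad
\cT(\A^k,\Omega)=H(\A^k,\Omega)/\Ho(\A^k,\Omega)
\end{equation}
are trace spaces in the sense of \cite{HPS}. Schwartz fields are dense in $H(\A^k,\R^n)$.

\begin{lem}\label{reg}
Under Assumption \ref{A}, every $u\in H(\A^k,\R^n)$ can be written as $u=v+\A^{k-1}\varphi$ with
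\[
\|v\|_{H^m}+\sum_{e\le a}\|\varphi_e\|_{H^{a-e}}\lesssim\|u\|_{H(\A^k,\R^n)} .
\]
If $u$ is a Schwartz field, so are $v$ and $\varphi$.
\end{lem}
\begin{proof}
On the unit sphere, the ranks of $\A^{k-1}(\mathrm i\xi)$ and $\A^k(\mathrm i\xi)$ are lower semicontinuous and have constant sum. Hence they are constant, and the pseudoinverse $G(\xi)$ of $\A^{k-1}(\mathrm i\xi)$ is smooth there. Let $\psi$ be smooth and radial, zero near $0$ and equal to $1$ for $|\xi|\ge1$. Put
\[
\hat\varphi_e=\psi(\xi)\,|\xi|^{e-a}\big(G(\xi/|\xi|)\hat u\big)_e,\qquad v=u-\A^{k-1}\varphi .
\]
For $|\xi|\ge1$, $\hat v$ is the projection of $\hat u$ onto $\mathcal N(\A^k(\mathrm i\xi))^\perp$. So $|\xi|^m|\hat v|\lesssim|\A^k(\mathrm i\xi)\hat u|$, and the claims follow.
\end{proof}

\section{Cochains on the Boundary}\label{s3}

\begin{assu}\label{C}
The integer $N$ satisfies $N\ge b+nk$. The coefficient complex $V\subset P_{<N}$ is a translation invariant subcomplex, graded by weight, whose inclusion induces an isomorphism in cohomology.
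\end{assu}

The choice $V=P_{<N}$ is always possible. For a resolution and large $N$ we may take $V=\mathcal N(\A^0)$, placed in position $0$. Assumptions \ref{A}--\ref{C} are in force from now on.

\subsection{Energies}\label{s31}
For $\sigma=(x_0,\dots,x_j)\in F^{j+1}$ let $\rho(\sigma)=\diam\{x_0,\dots,x_j\}$. A \emph{cochain of total degree} $l$ is a family $\omega=(\omega_j)_{0\le j\le l}$ with $\omega_j\in L^2(F^{j+1},\mu^{j+1};V^{l-j})$. We call $j$ the \emph{\v Cech degree}. On the $j$-th component put
\[
\delta\omega(x_0,\dots,x_{j+1})=\sum_{i=0}^{j+1}(-1)^i\omega(x_0,\dots,\widehat{x_i},\dots,x_{j+1}),\qquad \bar\A=(-1)^j\A,\qquad \D=\delta+\bar\A .
\]
Then $\delta\bar\A+\bar\A\delta=0$ and $\D^2=0$. For a resolution with $V=\mathcal N(\A^0)$, a cochain of total degree $l$ is a single function $F^{l+1}\to V$, and $\D=\delta$.

Define
\begin{gather*}
\m_r(\omega)=\sum_jr^{-(j+1)d}\int_{\rho(\sigma)\le r}|\omega_j(\sigma)|^2_{x_0,r}\,\dif\mu^{j+1}(\sigma),\\
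\|\omega\|_{s,\eps}^2=\int_0^\eps r^{n-2s}\,\m_r(\omega)\,\frac{\dif r}r,\qquad \|\omega\|_s=\|\omega\|_{s,1}.
\end{gather*}
Let $\bB^l_s$ be the space of cochains of total degree $l$ with $\|\omega\|_s<\infty$.

Clearly $\m_r\lesssim\m_R$ if $r\le R\lesssim r$, and $\m_r(\omega)\approx\|\omega\|_{L^2}^2$ if $1/2\le r\lesssim1$. So $\bB_s^l$ is a Hilbert space, decreasing in $s$. A cochain belongs to it as soon as $\|\omega\|_{s,\eps}<\infty$ for one $\eps>0$. Using \eqref{poly} and integrating out the omitted point of each face, we get
\begin{equation}\label{Dbd}
\m_r(\D\omega)\lesssim\m_r(\omega).
\end{equation}

The next splitting separates the terms controlled at small scales from those controlled at large scales. Given $s$ and a cochain $\theta$, expand $\theta_j(\sigma)$ at $x_0$. Let $\theta^+$ collect the terms whose weight $w$ satisfies
\[
\gamma:=n-2s+2w-(j+1)d>0,
\]
and put $\theta^-=\theta-\theta^+$.

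\begin{lem}\label{split}
For $0<\eps\le1/2$ we have $\|\theta^+\|_{s,\eps}^2\lesssim\eps^{n-2s}\m_\eps(\theta)$. In particular $\|\theta^+\|_s\lesssim\|\theta\|_{L^2}$. If $\theta$ vanishes where $\rho>\eps$, then
\[
\int_\eps^1r^{n-2s}\m_r(\theta^-)\frac{\dif r}r\lesssim\log(1/\eps)\,\eps^{n-2s}\m_\eps(\theta).
\]
\end{lem}
\begin{proof}
The quantity $\m_r(\theta)$ is a finite sum of contributions $\m_r(\theta_{j,w})$. For $r\le\eps$, enlarging the domain of integration gives
\[
r^{n-2s}\m_r(\theta_{j,w})\le(r/\eps)^\gamma\,\eps^{n-2s}\m_\eps(\theta_{j,w}).
\]
For $r\ge\eps$ this is an equality if $\theta$ vanishes where $\rho>\eps$. Integrate over $r\le\eps$ when $\gamma>0$, and over $r\ge\eps$ when $\gamma\le0$.
\end{proof}

Put $s^*=s-\lfloor(n-d)/2\rfloor$. By Assumption \ref{B}, for $j=0$ we have $\gamma>0$ if $w\ge s^*$, and $\gamma<0$ if $w<s^*$.

\subsection{Cochain trace spaces}
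\begin{defi}\label{defC}
The \emph{finite energy cochains} form the Hilbert space
\[
\bZ^k=\{\omega\in\bB^k_a:\D\omega\in\bB^{k+1}_b\},\qquad\|\omega\|_{\bZ}^2=\|\omega\|_a^2+\|\D\omega\|_b^2 .
\]
The space $\bN^k$ of \emph{null cochains} is the closure in $\bZ^k$ of $\bB^k_b+\D\bB^{k-1}_a$. The \emph{cochain trace space} is $\cC^k(F;V)=\bZ^k/\bN^k$. We write $[\omega]$ for classes, and $\equiv$ for equality modulo $\bN^k$.
\end{defi}

\begin{ex}[Energies]\label{ex3}
For the de Rham complex, $V=\R$, $a=k$ and $b=k+1$. If $k\ge1$ and $d>n-2$, integration in $r$ gives
\[
\|\omega\|_{\bZ}^2\approx\int_{F^{k+1}}|\omega|^2\rho^{\,n-2k-(k+1)d}\,\dif\mu^{k+1}+\int_{F^{k+2}}|\delta\omega|^2\rho^{\,n-2k-2-(k+2)d}\,\dif\mu^{k+2}.
\]
Here $\bB^0_1=0$, and for $j\ge1$ the functions that vanish near the diagonal are dense in $\bB^j_s$. So $\bN^k$ is the closure of such functions. The case $n=3$, $d=2$, $k=1$ is \eqref{curl}.

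For $H(\inc)$ we have $k=1$, $a=1$ and $b=3$, and the same computation gives \eqref{inc}. Now $\bB_1^0$ consists of the maps $x\mapsto\mathbf w(x)\times(\cdot-x)$ with $\mathbf w\in L^2(\Gamma)^3$. Their coboundaries are null as well.
\end{ex}

\subsection{Change of coefficients}
\begin{prop}\label{coef}
Inclusion induces an isomorphism $\cC^k(F;V)\to\cC^k(F;P_{<N})$.
\end{prop}
\begin{proof}
In each weight, $P_{<N}$ is the direct sum of $V$ and an exact complex. So there is a weight preserving map $c:P^i_{<N}\to P^{i-1}_{<N}$ that vanishes on $V$ and for which $1-\A c-c\A$ has values in $V$. Its translates $c_x$ have the same properties at $x$, and $|c_xp|_{x,r}\lesssim|p|_{x,r}$. Put
\[
(\mathsf c\omega)_j(\sigma)=(-1)^jc_{x_0}\omega_j(\sigma),\qquad \Pi=1-\D\mathsf c-\mathsf c\D .
\]
Both operators are bounded on every $\bB_s$. The map $\Pi$ commutes with $\D$ and fixes $V$-valued cochains. Modulo such cochains it equals $-(\delta\mathsf c+\mathsf c\delta)$, which raises the \v Cech degree. Hence $\Pi^{k+2}$ retracts onto the $V$-valued cochains in total degrees $\le k+1$. It maps finite energy cochains boundedly to finite energy cochains, and null cochains to null cochains.

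Finally, $1-\Pi^{k+2}=\D\mathsf G+\mathsf G\D$ with $\mathsf G=\mathsf c(1+\dots+\Pi^{k+1})$. For $\omega\in\bZ^k$ this gives $\omega-\Pi^{k+2}\omega\in\D\bB_a^{k-1}+\bB_b^k$. So $\Pi^{k+2}$ induces the inverse of the inclusion.
\end{proof}

\section{Extension Operators}\label{s4}

\subsection{A homotopy formula}
Let $O\subset\R^n$ be open, and let $t$ be positive, bounded and continuous on $O$. A \emph{kernel of scale} $t$ is a measurable function $\kappa(y,x)$ on $O\times F$, smooth in $y$, such that
\[
\int_F\kappa(y,x)\,\dif\mu(x)=1,\qquad\kappa(y,x)=0\ \text{ if }|x-y|>Ct(y),\qquad|\partial_y^\alpha\kappa|\lesssim t(y)^{-d-|\alpha|}.
\]
Suppose that $t\ge\dist(\cdot,F)$ is smooth and $|\partial^\alpha t|\lesssim t^{1-|\alpha|}$. Fix a smooth $\psi\ge0$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Dividing $\psi(|x-y|/t(y))$ by its $\mu$-integral, which is $\approx t(y)^d$, gives the \emph{standard kernel} of scale $t$.

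Consider cochains $\theta(\sigma;y)$ whose values are smooth fields in $y\in O$. Adjoin the \v Cech degree $-1$, which consists of the fields $f$ themselves, with $\delta f(x_0;y)=f(y)$ and $\bar\A f=-\A f$. Define
\[
\K\theta(\sigma;y)=\int_F\kappa(y,x)\,\theta(x,\sigma;y)\,\dif\mu(x),
\]
with $\K=0$ in \v Cech degree $-1$. Then $\delta\K+\K\delta=1$. As $\bar\A\K$ is nilpotent, we may put
\[
\mathsf H=\sum_{q\ge0}\K(-\bar\A\K)^q=\K(1+\bar\A\K)^{-1}=(1+\K\bar\A)^{-1}\K .
\]
Using $\bar\A^2=0$ and $\bar\A\D+\D\bar\A=0$, we compute
\begin{align*}
(1+\K\bar\A)(\D\mathsf H+\mathsf H\D)(1+\bar\A\K)&=\D\K+\K\D+\K(\bar\A\D+\D\bar\A)\K\\
&=1+\bar\A\K+\K\bar\A=(1+\K\bar\A)(1+\bar\A\K).
\end{align*}
So $\D\mathsf H+\mathsf H\D=1$.

For a cochain $\omega$ of total degree $l$ as in Section \ref{s3}, write $\mathsf H\omega=\cE\omega+\mathsf h\omega$. Here $\cE\omega\in C^\infty(O;E^l)$ is the part of \v Cech degree $-1$. Separating this degree in the last identity gives
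\begin{equation}\label{homot}
\A\cE\omega=\cE\D\omega,\qquad\omega=\delta\cE\omega+\D\mathsf h\omega+\mathsf h\D\omega .
\end{equation}

Each term of $\mathsf H\omega$ integrates $p\ge1$ points against derivatives of $p$ copies of $\kappa$. The Leibniz rule, the homogeneity of $\A$ and the Cauchy--Schwarz inequality give, with $t=t(y)$,
\begin{equation}\label{point}
t^{2(e+|\alpha|)}\big|\partial^\alpha_y(\mathsf H\omega)_e(\sigma;y)\big|^2\lesssim\sum_{p\ge1}t^{-pd}\int_{(F\cap B(y,Ct))^p}|\omega(\sigma',\sigma)|^2_{y,t}\,\dif\mu^p(\sigma').
\end{equation}

Take $\sigma$ empty and integrate over $\{y:r/2<t(y)\le r\}$. A given tuple $\sigma'$ contributes only for $y$ in a ball of radius $\lesssim r$. So the result is $\lesssim r^n\m_{Cr}(\omega)$. Summing over dyadic $r$ gives
\begin{equation}\label{wt}
\int_{\{t\le\eta\}}t^{2(e+|\alpha|-s)}|\partial^\alpha(\cE\omega)_e|^2\,\dif y\lesssim\|\omega\|^2_{s,C\eta}.
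\end{equation}
The right-hand side is $\lesssim\|\omega\|_s^2$, also when $1\le C\eta\lesssim1$.

\subsection{Extension from $F$}
Let $O$ be a ball containing $F$, and let $\vartheta\in C_c^\infty(O)$ equal $1$ near $F$. Let $t_0$ be a regularized distance \cite[Ch.~VI]{St}. Thus $\dist(\cdot,F)\le t_0\lesssim\dist(\cdot,F)$, and $|\partial^\alpha t_0|\lesssim t_0^{1-|\alpha|}$ off $F$.

Fix a smooth $g$ with $g(z)\ge z$, $g=2$ on $[0,1]$ and $g(z)=z$ for $z\ge3$. For small $\eps>0$, the function $t_\eps=\eps g(t_0/\eps)$ is smooth on all of $O$ and satisfies the same derivative bounds, uniformly in $\eps$. For $\eps\ge0$, let $\cE_\eps$ belong to the standard kernel of scale $t_\eps$. Put $\Ext_\eps=\vartheta\cE_\eps$ and $\Ext=\Ext_0$. The field $\Ext\omega$ is defined off $F$, hence almost everywhere.

Call a field $f$ \emph{$s$-small} if it is smooth off $F$, has bounded support, and $t_0^{e+|\alpha|-s}\partial^\alpha f_e\in L^2$ for all $e$ and $\alpha$.

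\begin{lem}\label{small}
If $f$ is $E^k$-valued and $b$-small, then $f\in\Ho(\A^k,\R^n\setminus F)$. If $f$ is $E^{k-1}$-valued and $a$-small, then $\A f$, computed off $F$, lies in this space.
\end{lem}
\begin{proof}
Let $\psi$ be as above, and put $f^\eta=(1-\psi(t_0/\eta))f\in C_c^\infty(\R^n\setminus F)$. The Leibniz rule and dominated convergence show that $t_0^{e+|\alpha|-s}\partial^\alpha(f-f^\eta)_e\to0$ in $L^2$ as $\eta\to0$. In the first case $f^\eta$ and $\A f^\eta$ therefore converge in $L^2$. In the second case $\A f^\eta$ converges in $L^2$, and $\A\A f^\eta=0$.
\end{proof}

\begin{prop}\label{ext}
The operator $\Ext:\bZ^k\to H(\A^k,\R^n)$ is bounded and maps $\bN^k$ into $\Ho(\A^k,\R^n\setminus F)$. For $\omega\in\bZ^k$, the test fields $\Ext_\eps\omega$ converge to $\Ext\omega$ in $H(\A^k,\R^n)$.
\end{prop}
\begin{proof}
Apply \eqref{wt} with $\alpha=0$ to $\omega$ with $s=e=a$, and to $\D\omega$ with $s=e=b$. By \eqref{homot}, the $L^2$ norms of $\cE_\eps\omega$ and $\A\cE_\eps\omega$ are $\lesssim\|\omega\|_{\bZ}$, uniformly in $\eps\ge0$. On the support of $\nabla\vartheta$, each derivative of $\cE_\eps\omega$ is $\lesssim\|\omega\|_{L^2}$ by \eqref{point}.

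The fields $\cE_\eps\omega$ and $\cE_0\omega$ agree where $t_0>3\eps$. On the remaining set, the graph norms of both, computed off $F$, are $\lesssim\|\omega\|_{a,C\eps}+\|\D\omega\|_{b,C\eps}$. This tends to $0$. So $\Ext_\eps\omega$ converges in $H(\A^k,\R^n)$ to $\Ext\omega$, and $\Ext$ is bounded.

By \eqref{wt}, $\Ext$ maps $\bB_s$ to $s$-small fields. For $\lambda\in\bB_a^{k-1}$, the difference $\Ext\D\lambda-\A\Ext\lambda$ is a test field on $\R^n\setminus F$. Lemma \ref{small} and continuity now give the claim about $\bN^k$.
\end{proof}

\begin{ex}[Extension of tangential traces]
For $H(\curl)$ the construction reads
\[
\cE\omega(y)=-\iint_{F^2}\omega(x_0,x_1)\,\nabla_y\kappa(y,x_0)\,\kappa(y,x_1)\,\dif\mu^2 .
\]
For $k$-forms, $\cE\omega$ is, up to sign, the integral of $\omega$ against
\begin{equation}\label{whit}
\kappa(y,x_k)\,\dif_y\kappa(y,x_0)\wedge\dots\wedge\dif_y\kappa(y,x_{k-1}).
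\end{equation}
\end{ex}

\section{Trace Operators}\label{s5}

Until Theorem \ref{main} we take $V=P_{<N}$. For a smooth field $f$, let $\J^sf$ be the cochain $x\mapsto\J^s_xf$ of \v Cech degree $0$, and put $\J=\J^N$.

\subsection{Jets of smooth fields}
Taylor's theorem gives $|\delta\J f(\sigma)|_{x_0,r}\lesssim_f r^N$ for $\rho(\sigma)\le r\le1$. Since $d<n$, it follows that $\delta\J f\in\bB_N\subset\bB_b$. If $u$ is smooth and $E^k$-valued, then $\J u$ has weights $\ge a$ and $\J\A u$ has weights $\ge b$. By Lemma \ref{split} and $\D\J u=\delta\J u+\J\A u$, we get $\J u\in\bZ^k$.

We use the restriction part of the main theorem of Jonsson and Wallin \cite{JW}. Let $q$ be an integer such that $\beta=q-(n-d)/2$ is positive and not an integer. Let $T_xg$ be the Taylor polynomial of degree $\lfloor\beta\rfloor$ of a Schwartz function $g$. Then, for $|\alpha|\le\lfloor\beta\rfloor$,
\begin{equation}\label{jw}
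\int_F|\partial^\alpha g|^2\,\dif\mu+\iint_{F^2}\frac{|\partial^\alpha(T_yg-T_xg)(x)|^2}{|x-y|^{d+2(\beta-|\alpha|)}}\,\dif\mu^2\lesssim\|g\|^2_{H^q(\R^n)} .
\end{equation}

\begin{prop}\label{trbd}
Every $E^k$-valued Schwartz field $u$ satisfies
\[
\|[\J u]\|_{\cC^k}\lesssim\|u\|_{H(\A^k,\R^n)},\qquad \Ext\J u-u\in\Ho(\A^k,\R^n\setminus F).
\]
\end{prop}
\begin{proof}
Let $f$ be a Schwartz field and $s$ an integer. For $e<s^*$, put $q=s-e$. Then $\lfloor\beta\rfloor=s^*-e-1$, so the component $e$ of $\J_x^{s^*}f$ is $T_xf_e$. For $e+|\alpha|<s^*$ the exponent below is negative, and
\[
\int_\rho^1r^{n-2s+2(e+|\alpha|)-2d}\,\frac{\dif r}r\lesssim\rho^{-d-2(\beta-|\alpha|)} .
\]
Thus \eqref{jw} yields
\begin{equation}\label{jw2}
\|\J^{s^*}f\|_{L^2}+\|\delta\J^{s^*}f\|_s\lesssim\sum_{e<s}\|f_e\|_{H^{s-e}} .
\end{equation}

Write $u=v+\A\varphi$ by Lemma \ref{reg}. Then $\J u=\J v+\D\J\varphi-\delta\J\varphi$, and $\delta\J\varphi\in\bB_b$. By Lemma \ref{split}, $\J v-\J^{b^*}v\in\bB_b$ and $\J\varphi-\J^{a^*}\varphi\in\bB_a$. Hence
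\[
\J u\equiv\J^{b^*}v+\D\J^{a^*}\varphi .
\]
No nonzero $E^{k+1}$-valued polynomial has weight $<b$, and no nonzero $E^k$-valued one has weight $<a$. So $\D\J^{b^*}v=\delta\J^{b^*}v$ and $\D\J^{a^*}\varphi=\delta\J^{a^*}\varphi$. Also $\|\J^{b^*}v\|_a\lesssim\|\J^{b^*}v\|_{L^2}$ by Lemma \ref{split}. The first claim now follows from \eqref{jw2} and Lemma \ref{reg}.

For the second claim, observe that
\[
\cE_0\J u(y)-u(y)=\int_F\kappa(y,x)\,(\J_xu-u)(y)\,\dif\mu(x).
\]
By Taylor's theorem, its derivatives of order $\alpha$ are $O(t_0^{m-|\alpha|})$. So $\Ext\J u-\vartheta u$ is $b$-small, and Lemma \ref{small} applies. The field $(1-\vartheta)u$ lies in $\Ho(\A^k,\R^n\setminus F)$ as well.
\end{proof}

\subsection{Density of jets}
A finite energy cochain may be singular where some of its arguments come together. It is therefore not clear that its class can be recovered from the field $\Ext\omega$. The next proposition settles this.

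\begin{prop}\label{dense}
Let $\omega\in\bZ^k$. For each small $\eps>0$, choose a kernel of constant scale $\eps$ on $\{\dist(\cdot,F)<\eps\}$, with constants independent of $\eps$. Let $u_\eps=\cE\omega$ be the resulting smooth field. Then $[\J u_\eps]\to[\omega]$ along a sequence $\eps\to0$.
\end{prop}
\begin{proof}
Put $X=\eps^{n-2a}\m_{C\eps}(\omega)$ and $Y=\eps^{n-2b}\m_{C\eps}(\D\omega)$, with a large fixed $C$. Since $\omega\in\bZ^k$, the function $X+Y$ is integrable against $\dif\eps/\eps$ near $0$. The function $1/\log(1/\eps)$ is not. So along some sequence $\eps\to0$,
\begin{equation}\label{seq}
\log(1/\eps)\,(X+Y)\to0 .
\end{equation}

\emph{Step 1: two identities.} Let $f=\mathsf h\omega$ and $g=\mathsf h\D\omega$. Applying \eqref{homot} to $\omega$ and to $\D\omega$ gives
\[
\omega=\delta u_\eps+\D f+g,\qquad\D\omega=\delta\A u_\eps+\D g .
\]
For a field-valued cochain, put $\J f(\sigma)=\J_{x_0}f(\sigma;\cdot)$. This operation fixes $\omega$ and $\D\omega$. It commutes with $\bar\A$ and with every face except the one that omits $x_0$. Thus $\D\J f=\J\D f+\mathsf Rf$, where
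\[
\mathsf Rf(x_0,\dots,x_j)=(\J_{x_1}-\J_{x_0})f(x_1,\dots,x_j;\cdot)\qquad(j\ge1),
\]
and $\mathsf Rf$ has no component of \v Cech degree $0$. We obtain
\begin{equation}\label{two}
\omega=\J u_\eps+\D\J f+\J g-\mathsf Rf,\qquad\D\omega=\J\A u_\eps+\D\J g-\mathsf Rg .
\end{equation}

\emph{Step 2: estimates.} Put
\[
\langle f(\sigma)\rangle^2=\sup_{y\in B(x_0,\eps)}\sum_e\sum_{|\alpha|\le N}\eps^{2(e+|\alpha|)}|\partial^\alpha f_e(\sigma;y)|^2 .
\]
Integrating \eqref{point} in $\sigma$ gives, in each \v Cech degree $j$,
\begin{equation}\label{sup}
\eps^{-(j+1)d}\int_{\rho(\sigma)\le\eps}\langle f(\sigma)\rangle^2\,\dif\mu^{j+1}\lesssim\m_{C\eps}(\omega).
\end{equation}
The same bound holds for $\delta u_\eps$. It holds for $g$ and $\delta\A u_\eps$ with $\D\omega$ on the right. The cochains $\J u_\eps$ and $\J\A u_\eps$ have \v Cech degree $0$ and weights $\ge a$ and $\ge b$, respectively. So Lemma \ref{split} gives
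\begin{equation}\label{e1}
\|\J u_\eps\|_{a,\eps}^2\lesssim X,\qquad\|\J\A u_\eps\|_{b,\eps}^2\lesssim Y .
\end{equation}

For $\rho(\sigma)\le r\le\eps$, Taylor's theorem gives $|\mathsf Rf(\sigma)|_{x_0,r}\lesssim(r/\eps)^N\langle f(x_1,\dots,x_j)\rangle$. Integrate out $x_0$, enlarge the domain of $(x_1,\dots,x_j)$ to $\{\rho\le\eps\}$, and use \eqref{sup}. The component of \v Cech degree $j$ then satisfies
\[
\m_r((\mathsf Rf)_j)\lesssim(r/\eps)^{2N-jd}\,\m_{C\eps}(\omega).
\]
The same holds for $\mathsf Rg$ with $\D\omega$ on the right. Since $j\le k+1$ and $N\ge b+nk$, we have $n-2b+2N-jd>0$. Therefore
\begin{equation}\label{e2}
\|\mathsf Rf\|_{a,\eps}^2\lesssim X,\qquad\|\mathsf Rf\|_{b,\eps}<\infty,\qquad\|\mathsf Rg\|^2_{b,\eps}\lesssim Y .
\end{equation}

\emph{Step 3: a representative of the error.} Let $\lambda$ and $\nu$ equal $\J f$ and $\J g$ where $\rho\le\eps$, and $0$ elsewhere. By \eqref{sup},
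\[
\eps^{n-2a}\m_\eps(\lambda)\lesssim X,\qquad\eps^{n-2b}\m_\eps(\nu)\lesssim Y .
\]
Split $\lambda=\lambda^++\lambda^-$ with $s=a$, and $\nu=\nu^++\nu^-$ with $s=b$. Lemma \ref{split} gives
\begin{equation}\label{e3}
\|\lambda^+\|^2_{a,\eps}\lesssim X,\qquad\|\nu^+\|_{b,\eps}^2\lesssim Y .
\end{equation}

Define $\zeta=\D\lambda^-+\nu^-$. The faces of a tuple with $\rho\le\eps$ also have $\rho\le\eps$. So on such tuples \eqref{two} gives
\begin{equation}\label{zeta}
\zeta=\omega-\J u_\eps+\mathsf Rf-\D\lambda^+-\nu^+,\qquad\D\zeta=\D\omega-\J\A u_\eps+\mathsf Rg-\D\nu^+ .
\end{equation}
The cochain $\omega-\J u_\eps-\zeta-\D\lambda^+$ is square integrable, and it equals $\nu^+-\mathsf Rf$ where $\rho\le\eps$. By \eqref{e2} and \eqref{e3} it lies in $\bB^k_b$. Since $\lambda^+\in\bB_a^{k-1}$, we conclude that $\zeta\in\bZ^k$ and $\omega-\J u_\eps\equiv\zeta$.

\emph{Step 4: the representative is small.} For the scales $r\le\eps$ we use \eqref{zeta}, \eqref{Dbd} and \eqref{e1}--\eqref{e3}:
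\[
\|\zeta\|^2_{a,\eps}+\|\D\zeta\|^2_{b,\eps}\lesssim\|\omega\|^2_{a,\eps}+\|\D\omega\|^2_{b,\eps}+X+Y .
\]
For $\eps\le r\le1$ we use the definition of $\zeta$. By \eqref{Dbd},
\[
\m_r(\zeta)\lesssim\m_r(\lambda^-)+\m_r(\nu^-),\qquad\m_r(\D\zeta)\lesssim\m_r(\nu^-).
\]
By Lemma \ref{split}, these scales contribute $\lesssim\log(1/\eps)(X+Y)$ to $\|\zeta\|_{\bZ}^2$. Hence $\|\zeta\|_{\bZ}\to0$ along the sequence \eqref{seq}.
\end{proof}

\subsection{The trace theorem}
For general $V$ we regard $[\J u]$ as an element of $\cC^k(F;V)$ by Proposition \ref{coef}.

\begin{theo}\label{main}
Under Assumptions \ref{A}, \ref{B} and \ref{C}, the map $u\mapsto[\J u]$ extends to a bounded surjection
\[
\tau:H(\A^k,\R^n)\to\cC^k(F;V)
\]
with kernel $\Ho(\A^k,\R^n\setminus F)$. The bounded operator $\Ext:\bZ^k\to H(\A^k,\R^n)$ satisfies $\tau\Ext\omega=[\omega]$. In particular,
\[
\cT(\A^k,F)\cong\cC^k(F;V)
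\]
with equivalent norms.
\end{theo}
\begin{proof}
By Proposition \ref{coef} we may assume that $V=P_{<N}$. Proposition \ref{trbd} gives the bounded extension $\tau$. It vanishes on $C_c^\infty(\R^n\setminus F)$, so it descends to $\cT(\A^k,F)$. By Proposition \ref{ext}, $\Ext$ descends to a bounded map $\cC^k(F;V)\to\cT(\A^k,F)$.

On these quotients $\Ext\tau=1$, by Proposition \ref{trbd} and density. Hence $\tau\Ext=1$ on the range of $\tau$. This range is dense by Proposition \ref{dense}, because a cutoff turns $u_\eps$ into a test field with the same jets on $F$. So $\tau\Ext=1$ everywhere.
\end{proof}

\begin{ex}[Chord integrals]
We verify the formulas for $\tau$ in the 3D setting \ref{ex1}. In both cases $k=a=1$. Suppose that $\lambda(x)$ is a polynomial with weights $\ge1$ at $x$ and $\A^0\lambda(x)=\J^b_xu$. Then $\lambda\in\bB_1^0$ and $\J u-\A\lambda\in\bB_b^1$. Hence
\[
\J u\equiv\D\lambda-\delta\lambda\equiv\lambda(x_0)-\lambda(x_1).
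\]
Errors that are $O(r^b)$ in $|\cdot|_{x_0,r}$ for $\rho\le r$ lie in $\bB^1_b$ and may be dropped.

For $H(\curl)$, take $\lambda(x)(y)=u(x)\cdot(y-x)$. Then $\lambda(x_0)-\lambda(x_1)=\int_{[x_0,x_1]}u+O(r^2)$.

For $H(\inc)$, with $z=y-x$ and summation over repeated indices, take
\[
\lambda(x)_i(y)=u_{il}(x)z_l+(\partial_lu_{ij}-\tfrac12\partial_iu_{lj})(x)z_lz_j .
\]
Its strain is $\J_x^3u$, and its value and rotation at $x$ vanish. The strain of $\lambda(x_0)-\lambda(x_1)$ is $O(r^3)$. So, up to $O(r^3)$, this polynomial is the rigid motion having the value and rotation of $\lambda(x_0)$ at $x_1$. By the Ces\`aro--Volterra formula, that rigid motion is
\[
\omega(x_0,x_1)_i(y)=\int_{[x_0,x_1]}\big(u_{il}(x)+(\partial_ju_{il}-\partial_iu_{jl})(x)(y_j-x_j)\big)\,\dif x_l
\]
with $\J^3_{x_0}u$ in place of $u$. Restoring $u$ costs another $O(r^3)$. Thus $\tau u=[\omega]$.
\end{ex}

\begin{rem}
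The restriction on $n-d$ cannot be dropped. If $n-d=2$ and $\A^0=\operatorname{grad}$, then $F$ has capacity zero, so $\cT(\A^0,F)=0$. But for $V=\R$ the space $\bZ^0$ contains the constants, while $\bN^0=\bB^0_1=0$.
\end{rem}

\section{Lipschitz Domains}\label{s6}

We now consider fields that are given on only one side of the boundary.

\begin{assu}\label{D}
The complex is of finite type, $\Omega$ is a bounded Lipschitz domain, $F=\Gamma=\partial\Omega$, and $\mu$ is the surface measure.
\end{assu}

\subsection{Regular decompositions}
Let $U$ be a bounded Lipschitz domain. Let $S^s$, $s\in\mathbb Z$, be one of two scales: the restrictions $H^s(U)$, or the spaces $H^s_{\overline U}(\R^n)$ of distributions supported in $\overline U$. Test functions on $U$ are dense in the latter. By \cite[Theorem 1.1]{CM}, the closed $j$-forms with coefficients in $S^s$ form the direct sum
\[
\dif(S^{s+1}\Lambda^{j-1})\oplus\mathcal H_j ,
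\]
where $\mathcal H_j\subset\bigcap_sS^s\Lambda^j$ does not depend on $s$. For BGG complexes the next lemma is known \cite{AH,CH}. We give a short proof for all complexes of finite type.

\begin{lem}\label{regU}
If $u\in S^0\otimes E^k$ and $\A^ku\in S^0\otimes E^{k+1}$, then $u=v+\A^{k-1}\varphi$ with $v\in S^m\otimes E^k$ and $\varphi_e\in S^{a-e}\otimes E^{k-1}_e$.
\end{lem}
\begin{proof}
Let $R=\R[\xi]$ act on $Q=\bigoplus_sS^s/S^{s+1}$, with $\xi_i$ acting as $\partial_i$. We claim that the Koszul complex $\Lambda^\bullet\otimes Q$ is exact. Let $w$ be a form such that $w$ and $\dif w$ have coefficients in $S^s$. Write $\dif w=\dif w_1+h$ with $w_1\in S^{s+1}\Lambda^j$ and $h\in\mathcal H_{j+1}$. Then $h=\dif(w-w_1)$, so $h=0$ by directness at the level $s-1$. Thus $w-w_1$ is closed, and $w\in S^{s+1}\Lambda^j+\dif(S^{s+1}\Lambda^{j-1})$. This proves the claim.

The claim says that $\operatorname{Tor}^R_\bullet(\R,Q)=0$. By induction on the dimension, $\operatorname{Tor}^R_\bullet(M,Q)=0$ for every finite dimensional graded module $M$. By the finite type condition and Nakayama's lemma, the homology of the free complex $(R\otimes E^\bullet,\A(\xi))$ is supported at the origin, hence finite dimensional. The hyper-Tor spectral sequence now shows that $Q\otimes E^\bullet$ is exact.

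This complex is the direct sum of the quotients $\mathbf S_s/\mathbf S_{s+1}$, where $\mathbf S^i_s=\bigoplus_eS^{s-e}\otimes E^i_e$. Hence $\mathbf S_a/\mathbf S_b$ is exact too. Its exactness in position $k$ is the assertion.
\end{proof}

\subsection{The one-sided trace theorem}
\begin{theo}\label{lip}
Under Assumptions \ref{A}--\ref{D}, the map $u\mapsto[\J u]$ on $C^\infty(\overline\Omega;E^k)$ extends to a bounded surjection $H(\A^k,\Omega)\to\cC^k(\Gamma;V)$ with kernel $\Ho(\A^k,\Omega)$. Each $\omega\in\bZ^k$ represents the trace of $(\Ext\omega)|_\Omega$. Thus
\[
\cT(\A^k,\Omega)\cong\cC^k(\Gamma;V).
\]
\end{theo}
\begin{proof}
By Theorem \ref{main} and the open mapping theorem, it suffices to show that restriction induces a bijection $\cT(\A^k,\Gamma)\to\cT(\A^k,\Omega)$.

For surjectivity, apply Lemma \ref{regU} with $S^s=H^s(\Omega)$, and extend $v$ and $\varphi$ to $\R^n$.

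For injectivity, let $u\in H(\A^k,\R^n)$ satisfy $u|_\Omega\in\Ho(\A^k,\Omega)$. After subtracting the zero extension of $u|_\Omega$, we may assume that $u=0$ in $\Omega$. Write $u=v+\A\varphi$ by Lemma \ref{reg}. Let $\chi\in C_c^\infty(B)$ equal $1$ near $\overline\Omega$, where $B$ is a large ball. Put $u'=\chi v+\A(\chi\varphi)$. Then
\[
u-u'=(1-\chi)v+\A((1-\chi)\varphi)\in\Ho(\A^k,\R^n\setminus\Gamma).
\]
The field $u'$ is supported in the closure of $B\setminus\overline\Omega$. This set has finitely many components $U$, which are Lipschitz domains with disjoint closures. On each of them apply Lemma \ref{regU} with $S^s=H^s_{\overline U}(\R^n)$, and approximate the two potentials by test fields. This gives $u'\in\Ho(\A^k,\R^n\setminus\Gamma)$.
\end{proof}

Theorem \ref{lip} covers every operator in the 3D setting \ref{ex2}, and completes the proof of the statements in the 3D setting \ref{ex1}.

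\begin{rem}
The Hilbert trace of \cite{HPS} is continuous and has kernel $\Ho(\A^k,\Omega)$. Proposition \ref{ext} therefore gives a test for null cochains. A cochain $\omega\in\bZ^k$ is null if and only if the boundary terms in Green's formula for the smooth fields $\Ext_\eps\omega$ tend to zero.
\end{rem}

\begin{rem}
Finite type cannot be omitted. For the Cauchy--Riemann operator, $H(\A^0,\R^2)=H^1(\R^2)$. The disc carries square integrable holomorphic functions that are not in $H^1$, and their traces do not come from $\R^2$.
\end{rem}

\section{Trace Complexes}\label{s7}

\subsection{Surface operators}
Suppose that each $E^k$ has a single degree $a_k$, with $a_0<\dots<a_\ell$, and that Assumption \ref{A} holds for all $k<\ell$. Take $N\ge a_\ell+n\ell$. The surface operators of \cite{HPS} are the maps induced by $\A^k$ on the quotients \eqref{quot}.

\begin{theo}\label{cx}
The isomorphisms of Theorem \ref{main}, and under Assumption \ref{D} those of Theorem \ref{lip}, identify the trace complex with
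\[
\cC^0(F;V)\xrightarrow{\ \D\ }\cC^1(F;V)\xrightarrow{\ \D\ }\cdots\xrightarrow{\ \D\ }\cC^{\ell-1}(F;V).
\]
For a resolution with $V=\mathcal N(\A^0)$, every surface operator is the coboundary $\delta$.
\end{theo}
\begin{proof}
The map $\D:\bZ^k\to\bZ^{k+1}$ is bounded. It sends $\bB^k_{a_{k+1}}+\D\bB^{k-1}_{a_k}$ to $\D\bB^k_{a_{k+1}}\subset\bN^{k+1}$. For smooth $u$ we have $\D\J u-\J\A u=\delta\J u\in\bB^{k+1}_N\subset\bN^{k+1}$. So $\D\tau=\tau\A$ by density. The isomorphisms of Proposition \ref{coef} commute with $\D$.
\end{proof}

\subsection{Metric invariance}
For the de Rham complex we have $V=\R$, and the energies involve only $n$, $\mu$ and distances within $F$.

\begin{cor}
Let $F,F'\subset\R^n$ satisfy Assumption \ref{B}. Every bi-Lipschitz map $\Phi:F\to F'$ induces an isomorphism of their de Rham trace complexes. In particular, for $n=3$, the space $C_c^\infty(\R^3\setminus F)^3$ is dense in $H(\curl,\R^3)$ if and only if $C_c^\infty(\R^3\setminus F')^3$ is.
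\end{cor}
\begin{proof}
Equip $F'$ with the measure $\Phi_*\mu$. Pullback of cochains commutes with $\delta$ and changes $r$ in $\m_r$ by at most a bounded factor. So it is an isomorphism on every $\bB_s$. Apply Theorem \ref{cx}.
\end{proof}

The map $\Phi$ need not extend to a homeomorphism of $\R^n$, even locally.

Recall from \cite{LS} that $F$ has Nagata dimension $<k$ if the following holds for some $C$. For every $\eps>0$, $F$ has a cover by sets of diameter $\le C\eps$ such that each subset of $F$ of diameter $\le5\eps$ meets at most $k$ members.

\begin{cor}
If $F$ satisfies Assumption \ref{B} and has Nagata dimension $<k$, then its trace space for $k$-forms is zero.
\end{cor}
\begin{proof}
Given such a cover, choose a partition of unity $(\phi_U)$ on $\{\dist(\cdot,F)<\eps\}$. Take $\phi_U\ge0$ supported in $\{\dist(\cdot,U)<2\eps\}$, with $|\partial^\alpha\phi_U|\lesssim\eps^{-|\alpha|}$. Pick $x_U\in U$ and put
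\[
\kappa(y,x)=\sum_U\phi_U(y)\,\frac{\mathbf 1_{B(x_U,\eps)}(x)}{\mu(B(x_U,\eps))}.
\]
This is a kernel of scale $\eps$. At each $y$, at most $k$ of the $\phi_U$ are nonzero, and they sum to $1$. So the covectors $\dif_y\kappa(y,x)$ span a space of dimension $<k$, and \eqref{whit} vanishes. Thus $\cE\omega=0$ for every real-valued $\omega\in\bZ^k$. Propositions \ref{dense} and \ref{coef} give $[\omega]=0$, and Theorem \ref{main} concludes the proof.
\end{proof}

\begin{ex}[Cantor dusts]
A self-similar set in $\R^3$ with pairwise disjoint pieces has Nagata dimension $0$. For every $d\in(1,3)$, such a set carries nontrivial traces of $H^1(\R^3)$, but none of $H(\curl,\R^3)$.
\end{ex}

\section{Conclusion}

For homogeneous constant coefficient complexes, the quotient trace spaces of \cite{HPS} are spaces of functions of boundary points. One definition covers all the operators and sets considered here. For a resolution, the complex enters only through its degrees and the finite dimensional space $V$. The boundary enters only through its measure and the positions of its points. The surface operators reduce to one combinatorial coboundary, so no derivative of a normal vector is needed.

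Two questions are left open. We have defined null cochains by a closure, and we have not determined when $\bB^k_b+\D\bB^{k-1}_a$ is already closed. On fractal sets, our theorem concerns fields defined on all of $\R^n$. The one-sided statement for a fractal domain follows by the proof of Theorem \ref{lip} once the interior and exterior regular decompositions are available, and we have established these only for Lipschitz domains.

\end{document}
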